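\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\disc}{\mathbb{D}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\pyr}{\mathbb{Y}}
\newcommand{\flip}{\mathsf{T}}
\newcommand{\refl}{\mathsf{R}}
\newcommand{\adm}{\mathcal{A}}
\newcommand{\conf}{\mathcal{P}}
\newcommand{\least}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\nm{\lVert}{\rVert}
\DeclarePairedDelimiter\sk{\langle}{\rangle}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\res}{res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
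\setlist[enumerate]{label={\normalfont(\roman*)},nosep}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Disc stackings without gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Carlotto, Schulz and Wiygul on free boundary minimal stackings of the equatorial disc in the unit ball. We minimize the Dirichlet energy of maps from a half disc into a wedge, and then maximize over the positions of $N$ points on the diameter. This yields embedded surfaces for every number $N\geq2$ of layers and every order $m\geq3$ of rotational symmetry. For large $m$ their equivariant Morse index is exactly $\floor{N/2}$ and their equivariant nullity is zero.
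\end{abstract}

\section{Introduction}

This article is devoted to the following result.

\begin{theorem}\label{thm:main}
Let $N\geq2$ and $m\geq3$ be integers. Let $\G$ be the prismatic group $\mathbb{P}_m$ if $N$ is even and the antiprismatic group $\mathbb{A}_m$ if $N$ is odd, both of order $4m$. The unit ball $\B^3$ contains a connected, properly embedded, $\G$-invariant free boundary minimal surface $\Sigma_{N,m}$ whose genus $\gamma$ and number $\beta$ of boundary components are
\begin{equation}\label{eq:topology}
(\gamma,\beta)=
\begin{cases}
\bigl(\tfrac12(m-1)(N-2),\ m\bigr)&\text{for $N$ even,}\\[.5ex]
\bigl(\tfrac12(m-1)(N-1),\ 1\bigr)&\text{for $N$ odd,}
\end{cases}
\end{equation}
and whose equivariant index and nullity satisfy
\[
\ind_\G(\Sigma_{N,m})+\nul_\G(\Sigma_{N,m})\leq\floor{N/2}.
\]
For fixed $N$ and $m\to\infty$, the surfaces tend to the equatorial disc with multiplicity $N$, both as varifolds and smoothly away from the equator. Moreover, there is $m_0=m_0(N)$ such that for $m>m_0$ the full symmetry group of $\Sigma_{N,m}$ is $\G$ and
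\[
\ind_\G(\Sigma_{N,m})=\floor{N/2},\qquad \nul_\G(\Sigma_{N,m})=0.
\]
\end{theorem}

This contains the main theorem of Carlotto, Schulz and Wiygul \cite[Theorem~1.1]{CSW}. There the surfaces are obtained for $m>m_0(N)$, with $\ind_\G\geq\floor{N/2}$ and with $\ind_\G+\nul_\G$ at most $2N-1$ for even $N$ and at most $2N-2$ for odd $N$.

Existence is proved in Propositions~\ref{pro:conformal} and~\ref{pro:embedded}, and the topology is computed in Lemma~\ref{lem:topology}. The limit and the symmetry group are identified in Proposition~\ref{pro:limit} and Corollary~\ref{cor:group}. The index bounds are Propositions~\ref{pro:upper} and~\ref{pro:lower}.

The proof in \cite{CSW} is a gluing construction. It requires a family of approximate solutions, a linear theory in weighted spaces modulo a cokernel, a balancing analysis and a fixed point argument, followed by spectral estimates on three kinds of model regions. None of these steps occurs here. Our starting point is that the vertical mirror planes cut a stacking into $2m$ congruent topological discs. Each lies in a wedge and has one side on the sphere, while the rest of its boundary switches $N$ times between the two walls of the wedge. We parametrize such a piece by a half disc, with $N$ marked points on the diameter where the switches occur. Once these points are fixed, the wall conditions are linear, and a Perron--Frobenius argument gives a unique energy minimizer with the appropriate signs. Inserting two more points near the corners raises the least energy. Its maximum is therefore attained at $N$ distinct points, and there the minimizer is conformal. Embeddedness follows from the maximum principle, and the behaviour for large $m$ from one flux identity. Beyond textbook elliptic theory we use only the boundary regularity of weakly harmonic maps and the basic theory of stationary varifolds; what we need is stated in Appendix~\ref{app:tools}.

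Before \cite{CSW}, stackings with two and three layers had been glued by Folha--Pacard--Zolotareva \cite{FPZ} and Kapouleas--Wiygul \cite{KW}; min-max counterparts are given in \cite{FranzSchulz} and \cite{CarFraSch}. Our construction belongs instead to the circle of ideas of Fraser and Schoen \cite{FS}, who obtain free boundary minimal surfaces by maximizing a Steklov eigenvalue and exclude degeneration through a strict inequality between topological types. The closest precedents are the equivariant theory of Karpukhin, Kusner, McGrath and Stern \cite{KKMS}, which realizes every topological type with area below $2\pi$, and the work of Choe, Fraser and Schoen \cite{ChFS}, who optimize least energies of symmetric maps over a finite-dimensional space of conformal structures. The use of marked points on a line as moduli for symmetric minimal surfaces is familiar from Weber and Wolf \cite{WW}.

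As for the index, the upper bound uses the comparison of area and energy due to Ejiri and Micallef \cite{EM}; see \cite{FS,Lima} for the free boundary case. Equivariant versions of it were recently developed by Karpukhin--Schulz \cite{KS} and Tran \cite{Tran}, whose results determine the index for $N=2$. In our setting the comparison reduces to a $\bar\partial$-equation on the disc, which we solve directly. The lower bound counts nodal domains of a Jacobi field, an idea going back to Choe \cite{Choe} and Montiel--Ros \cite{MR}.

\begin{remark}[Relation to the glued surfaces]
We do not claim that our surfaces coincide with those of \cite{CSW}, although this is to be expected for large $m$. Gluing also provides information that is not part of \cite[Theorem~1.1]{CSW}, such as the sizes of the necks and bounds on the non-equivariant index, and we do not pursue it.
\end{remark}

\section{Stackings as critical points of the energy}

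\paragraph{The wedge and the symmetry groups.}
Fix $m\geq3$ and set $\alpha=\pi/(2m)$. We identify $\R^3$ with $\C\times\R$, with coordinates $(x+iy,z)$, and $\C$ with $\C\times\{0\}$. Let
\[
W=\{\rho e^{i\theta}:\rho\geq0,\ \abs\theta\leq\alpha\},\qquad
e_j=\exp\bigl((-1)^ji\alpha\bigr),\qquad L_j=\R e_j,\qquad b_j=(-1)^jie_j .
\]
The last three depend only on the parity of $j\in\Z$. The lines $L_0,L_1$ contain the sides of the sector $W$, and $b_0,b_1$ are its outward unit normals. Nonzero $e,e'\in W$ satisfy $\sk{e,e'}>0$ and $\sk{e,b_j}\leq0$.

Let $\refl_j$ be the reflection through $L_j\times\R$. The pyramidal group $\pyr_m=\sk{\refl_0,\refl_1}$ has order $2m$, and each of its orbits meets $W\times\R$ exactly once. Given $N\geq1$, put
\[
\flip(v,z)=\begin{cases}(v,-z)&\text{for $N$ even,}\\(\bar v,-z)&\text{for $N$ odd.}\end{cases}
\]
Then $\G=\sk{\pyr_m,\flip}$ is the group in Theorem~\ref{thm:main}.

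\paragraph{The variational problem.}
Let $\disc$ be the open unit disc, with coordinate $\zeta$, and write $\xi=\Re\zeta$. Let $D$ be its open upper half, bounded by the diameter $I=(-1,1)$ and the closed semicircle $\Gamma$, and let $\eta$ be the outward unit normal of $D$. We orient $\Gamma$ from $-1$ to $1$. Set
\[
\conf_N=\{a\in\R^N:-1<a_1<\dots<a_N<1,\ a_{N+1-j}=-a_j\}.
\]
For $a$ in the compact closure $\overline{\conf}_N$ we put $a_0=-1$, $a_{N+1}=1$ and $I_j=(a_j,a_{j+1})$ for $0\leq j\leq N$. We define
\begin{gather*}
H_a=\bigl\{Y=(v,\varphi)\in H^1(D,\C\times\R): Y(-\bar\zeta)=\flip Y(\zeta),\ v\in L_j\text{ a.e.\ on }I_j\text{ for all }j\bigr\},\\
\adm_a=\{Y\in H_a:\abs Y=1\text{ a.e.\ on }\Gamma\},\qquad
E(Y)=\frac12\int_D\abs{\nabla Y}^2,\qquad \least(a)=\min_{\adm_a}E .
\end{gather*}
The minimum exists because $\adm_a$ is weakly closed and contains $\zeta\mapsto(\Im\zeta,\Re\zeta)$. It does not change if the roles of $L_0$ and $L_1$ are exchanged, as one sees by conjugating $v$.

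Call $Y=(v,\varphi)$ \emph{folded} if $v\in W$ and $\xi\varphi\geq0$ on $D$. Let $f$ be the continuous $\pi$-periodic function which is the identity on $[-\alpha,\alpha]$ and affine on $[\alpha,\pi-\alpha]$. The map $F(\rho e^{i\theta})=\rho e^{if(\theta)}$ from $\C$ to $W$ is $1$-Lipschitz, commutes with conjugation and sends each $L_j$ into itself. Hence \emph{folding},
\[
(v,\varphi)\mapsto\bigl(F(v),\ \sgn(\xi)\abs\varphi\bigr),
\]
preserves $H_a$ and the pointwise norm, and does not increase $E$. In particular, folded minimizers exist.

\paragraph{The underlying surface and its topology.}
Let $N\geq1$ and $a\in\conf_N$. Form the connected surface $M$ from $\pyr_m\times\overline D$ by identifying $(\mathsf S,\zeta)$ with $(\mathsf S\refl_j,\zeta)$ for $\zeta\in\overline{I_j}$. We regard $\overline D$ both as the copy with $\mathsf S=1$ and as the quotient $M/\pyr_m$. Send $(\mathsf S,\zeta)$ to $\zeta$ if $\mathsf S$ is a rotation and to $\bar\zeta$ otherwise. This exhibits $M$ as an $m$-fold cyclic cover of $\overline\disc$, totally branched over $a_1,\dots,a_N$, and so as a bordered Riemann surface.

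Near $a_j$, the branch of $(-i(\zeta-a_j))^{1/m}$ with values in $W$, conjugated if $j$ is even, extends to a $\pyr_m$-equivariant chart $w$ of $M$. It is holomorphic for odd $j$ and antiholomorphic for even $j$.

The rule $\flip(\mathsf S,\zeta)=(\flip\mathsf S\flip,-\bar\zeta)$ extends the action of $\pyr_m$ to a conformal action of $\G$. Extension by reflection identifies $H_a$ with the space of $\G$-equivariant maps in $H^1(M,\R^3)$. We shall use that an equivariant map which solves a $\G$-invariant weak equation against equivariant test maps solves it against all test maps, by averaging the latter over $\G$.

\begin{lemma}[Topology]\label{lem:topology}
The genus and the number of boundary components of $M$ are given by \eqref{eq:topology}.
\end{lemma}

\begin{proof}
The boundary consists of $2m$ copies of $\Gamma$. The component containing $\Gamma$ is its orbit under $\sk{\refl_0,\refl_N}$, a group of order $2$ for even $N$ and $2m$ for odd $N$. This gives $\beta$, and the Riemann--Hurwitz formula $2-2\gamma-\beta=m-(m-1)N$ gives $\gamma$.
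\end{proof}

\paragraph{Minimizing the energy.}
In the next two lemmata $N\geq1$, $a\in\conf_N$, and $X=(u,z)$ is a folded minimizer in $\adm_a$, extended to $M$. Call $V\in H_a$ \emph{tangential} if it is bounded and $\sk{V,X}=0$ on $\Gamma$. For such $V$ and $t\in\R$,
\begin{equation}\label{eq:variation}
X_t=\frac{X+tV}{\sqrt{1+t^2\abs V^2}}\in\adm_a .
\end{equation}

\begin{lemma}[Regularity and signs]\label{lem:signs}
The map $X$ is smooth and harmonic on $M$, with $\abs X<1$ in the interior, and $\partial_\eta X=\lambda X$ on $\Gamma$ for a smooth function $\lambda>0$. Moreover:
\begin{enumerate}
\item $u$ maps $\overline D\setminus\overline I$ into the interior of $W$, and vanishes on $\overline D$ exactly at $a_1,\dots,a_N$;
\item on $I_j$ we have $\partial_\eta z=0$, and $\partial_\eta u$ is a positive multiple of $b_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Variations vanishing on $\Gamma$ show that $X$ is harmonic, whence $\abs X\leq1$. By \eqref{eq:variation} and Theorem~\ref{thm:regularity}, $X$ is smooth and $\partial_\eta X=\lambda X$ on $\Gamma$. The only constant in $H_a$ is zero, so $X$ is not constant. The strong maximum principle and Hopf's lemma, applied to the subharmonic function $\abs X^2$, give $\abs X<1$ in the interior and $\lambda>0$. Since $z$ is odd in $\xi$,
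\begin{equation}\label{eq:midpoint}
z(i)=0,\qquad\abs{u(i)}=1 .
\end{equation}

We record the following fact for repeated use.
\begin{itemize}
\item[(P)] If $v\colon M\to\C$ is harmonic, $\pyr_m$-equivariant and not identically zero, and $v(D)\subset W$, then $v(D)$ lies in the interior of $W$.
\end{itemize}
Indeed, otherwise some $\sk{v,b_j}$ has an interior maximum equal to zero in $D$. It then vanishes on $D$, hence on $M$, so $v(M)\subset L_j$. But $L_j$ contains no nonzero orbit of $\pyr_m$, because $m\geq3$.

Thus $\sk{u,b_j}<0$ in $D$. By Hopf's lemma and $\partial_\eta u=\lambda u$, the same holds on $\Gamma\setminus\{\pm1\}$. On $I_j$ the function $\sk{u,b_j}$ vanishes, so $\partial_\eta\sk{u,b_j}>0$ there. The functions $z$ and $\sk{u,e_j}$ are even under $\refl_j$, and (ii) follows. Finally, $\sk{u,e_j}$ is positive on $D\cup\refl_jD$. It is therefore positive on $I_j$ by the maximum principle, and for $j\in\{0,N\}$ also at the corresponding corner $\mp1$, again by Hopf's lemma. At each of $a_1,\dots,a_N$ we have $u\in L_0\cap L_1=\{0\}$.
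\end{proof}

For scalar- or vector-valued $V\in H^1(D)$ set
\[
q(V)=\int_D\abs{\nabla V}^2-\int_\Gamma\lambda\abs V^2,
\]
and write $q(\cdot,\cdot)$ for the associated bilinear form. Both $(u,0)$ and $(0,z)$ are $q$-orthogonal to $H_a$. In particular $2E(X)=\int_\Gamma\lambda$, and so
\begin{equation}\label{eq:excess}
2E(Y)-2E(X)=q(Y)\qquad\text{for all $Y\in H^1(D,\R^3)$ with $\abs Y=1$ on $\Gamma$.}
\end{equation}
For the variation \eqref{eq:variation} this becomes
\begin{equation}\label{eq:second}
2E(X_t)-2E(X)=q(X_t-X)=t^2q(V)+O(t^3).
\end{equation}

\begin{lemma}[Ground state property]\label{lem:ground}
We have $q\geq0$ on $H_a$. If $(v,0)\in H_a$ and $q(v)=0$, then $v\in\R u$. Furthermore, $X$ is the only folded minimizer in $\adm_a$.
\end{lemma}

\begin{proof}
Suppose that the minimum $\kappa$ of $\int_D\abs{\nabla V}^2/\int_\Gamma\lambda\abs V^2$ over $H_a$ is less than $1$. It is attained by a folded $V$. This map is harmonic on $M$ with $\partial_\eta V=\kappa\lambda V$ on $\Gamma$, and hence smooth. Testing with $X$ gives $(1-\kappa)\int_\Gamma\lambda\sk{V,X}=0$. Since both maps are folded, $\sk{V,X}\geq0$, so $V$ is tangential. Then $q(V)\geq0$ by \eqref{eq:second}, contradicting $\kappa<1$.

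Consequently the zeros of $q$ in $H_a$ form a vector space of harmonic maps on $M$, and folding preserves this space. Let $(v,0)$ belong to it and fix $\zeta_0\in D$. As $u(\zeta_0)\notin L_0$, there is $c\in\R$ with $(v-cu)(\zeta_0)\in L_0$. Then $F(v-cu)$ takes a value in $\partial W$ at $\zeta_0$, so it vanishes identically by (P). Thus $v=cu$.

If $(v,\varphi)$ is another folded minimizer, then $q(v)+q(\varphi)=0$ by \eqref{eq:excess}, and both terms are nonnegative. Hence $v=cu$, and $c=1$ by \eqref{eq:midpoint}. It follows that $\varphi=z$ on $\partial M$, and so on $M$.
\end{proof}

\paragraph{Maximizing over the marked points.}

\begin{lemma}[Semicontinuity]\label{lem:usc}
The function $\least$ is upper semicontinuous on $\overline\conf_N$.
\end{lemma}

\begin{proof}
Let $a\in\overline\conf_N$ and let $(u,z)$ be a folded minimizer. After composing with the nearest point projection onto $\B^3$, we may assume $\abs u\leq1$. Choose a logarithmic cutoff function $\psi$, even in $\xi$, which equals $\pi/2$ near the finite set $\{a_0,\dots,a_{N+1}\}$ and is supported in small disjoint discs about its points. Its energy can be made arbitrarily small. Replace $u$ by $u\cos\psi$ and, only in the discs about $\pm1$, replace $z$ by $\pm(z^2+\abs u^2\sin^2\psi)^{1/2}$. The resulting map $Y$ belongs to $\adm_{a'}$ for all $a'\in\overline\conf_N$ close to $a$. Locally, $Y$ is a $1$-Lipschitz function of $(u\cos\psi,u\sin\psi,z)$. Hence $E(Y)\leq\least(a)+\frac12\int_D\abs{\nabla\psi}^2$.
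\end{proof}

\begin{lemma}[Two more layers cost energy]\label{lem:gap}
Let $N\geq1$ and $a\in\conf_N$. For small $\eps>0$ the configuration $a^\eps=(-1+\eps,a_1,\dots,a_N,1-\eps)\in\conf_{N+2}$ satisfies $\least(a^\eps)>\least(a)$.
\end{lemma}

\begin{proof}
Let $X=(u,z)$ and $q$ be associated with $a$. Write $J_\eps=\{\xi\in I:\abs\xi>1-\eps\}$, and let $\nm\cdot$ be the norm of $H^1(D)$. We first make an observation.
\begin{itemize}
\item[(C)] Along a sequence $\eps\to0$, let $(v_\eps,0)$ satisfy the conditions defining $H_a$, except for the constraint on $J_\eps$. If $\nm{v_\eps}=1$ and $\limsup q(v_\eps)\leq0$, then a subsequence converges in $H^1$ to a nonzero multiple of $u$.
\end{itemize}
Indeed, by compactness of the trace, a weak subsequential limit $v$ satisfies $(v,0)\in H_a$ and $0\leq q(v)\leq\liminf q(v_\eps)$. So $q(v_\eps)\to q(v)=0$, the convergence is strong, and Lemma~\ref{lem:ground} applies.

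Now suppose $\least(a^\eps)\leq\least(a)$ along a sequence $\eps\to0$, and let $(\bar v_\eps,\varphi_\eps)$ be a folded minimizer for $a^\eps$. Then $v_\eps$ obeys the same constraints as $u$ outside $J_\eps$, while on $J_\eps$ it lies in the other one of the two lines. By \eqref{eq:midpoint}, $v_\eps\neq0$. By \eqref{eq:excess}, $q(v_\eps)+q(\varphi_\eps)\leq0$. Since $(0,\varphi_\eps)\in H_a$, we get $q(v_\eps)\leq0$. Using (C), we pass to a subsequence and multiply $v_\eps$ by constants so that
\[
v_\eps=u+V_\eps,\qquad\sk{V_\eps,u}_{H^1}=0,\qquad\nm{V_\eps}\to0 .
\]
On $J_\eps$ we have $\abs{V_\eps}\geq\abs u\sin2\alpha\geq c>0$, with $c$ independent of $\eps$, because $u(\pm1)\neq0$. In particular $V_\eps\neq0$. Green's formula, Lemma~\ref{lem:signs}\,(ii) and the trace embedding $H^1(D)\to L^3(\partial D)$ now give
\[
\abs{q(u,V_\eps)}=\abs[\Big]{\int_{J_\eps}\sk{\partial_\eta u,V_\eps}}\leq C\int_{J_\eps}\abs{V_\eps}^3\leq C'\nm{V_\eps}^3 .
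\]
Therefore $q(V_\eps)=q(v_\eps)-2q(u,V_\eps)\leq2C'\nm{V_\eps}^3$, and (C) applies to $V_\eps/\nm{V_\eps}$. This is impossible, as these maps are orthogonal to $u$.
\end{proof}

\begin{proposition}[Existence of a conformal minimizer]\label{pro:conformal}
For $N\geq2$, the maximum of $\least$ on $\overline\conf_N$ is attained at some $a\in\conf_N$. The corresponding folded minimizer $X$ is weakly conformal.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:usc} there is a maximum point $a\in\overline\conf_N$, and $\least(a)>0$ by Lemma~\ref{lem:signs}. Suppose $a\notin\conf_N$. Discard the empty intervals $I_j$, and merge neighbours that are assigned the same line. This leaves $N'+1$ intervals with $N'<N$, and $N'\equiv N\bmod 2$ by symmetry. If $N'=0$, then $\adm_a$ contains a constant, contradicting $\least(a)>0$. Otherwise $\least(a)=\least(a')$ for some $a'\in\conf_{N'}$, and Lemma~\ref{lem:gap} provides a larger value on $\conf_{N'+2}$. This value is also taken on $\overline\conf_N$, by placing any surplus points at $\pm1$. Hence $a\in\conf_N$.

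Extend $\sk{\cdot,\cdot}$ complex bilinearly to $\R^3\otimes\C$, and consider the Hopf differential $\Phi=\sk{X_\zeta,X_\zeta}$. It descends to a holomorphic function on $\disc\setminus\{a_1,\dots,a_N\}$. This function is integrable, so its poles are at most simple. By symmetry it is even and real on $I$. Since $\partial_\eta X$ is normal to the sphere, $\zeta^2\Phi$ is real on $\partial\disc$. It suffices to show that all residues vanish, for then $\zeta^2\Phi$ is constant and equal to its value $0$ at the origin. As $\Phi$ is even, we need only consider points $a_j>0$.

We differentiate the minimum in the manner of Danskin \cite{Danskin}. Let $\chi(\zeta)=\chi_0(\abs{\zeta-a_j})-\chi_0(\abs{\zeta+a_j})$, where $\chi_0$ is a smooth real cutoff function with small support, equal to $1$ near $0$. For small $t$ the map $f_t(\zeta)=\zeta+t\chi(\zeta)$ is a diffeomorphism of $\overline D$. It commutes with $\zeta\mapsto-\bar\zeta$ and moves $a$ to some $a^t\in\conf_N$. A change of variables gives
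\[
E(Y\circ f_t^{-1})=E(Y)+tB(Y)+O(t^2)E(Y),\qquad B(Y)=-4\Re\int_D\sk{Y_\zeta,Y_\zeta}\chi_{\bar\zeta}.
\]
Choose $Y_t\in\adm_a$ so that $Y_t\circ f_t^{-1}$ is the folded minimizer for $a^t$. Then $Y_t$ is folded, and
\[
E(Y_t)\geq\least(a)\geq\least(a^t)=E(Y_t)+tB(Y_t)+O(t^2).
\]
It follows that $E(Y_t)\to\least(a)$ as $t\to0$, so $Y_t\to X$ in $H^1$ by the uniqueness in Lemma~\ref{lem:ground}. It also follows that $tB(Y_t)\leq O(t^2)$ for both signs of $t$. We conclude that
\[
0=B(X)=-2\int_\disc\Phi\chi_{\bar\zeta}=4\pi\res_{a_j}\Phi.\qedhere
\]
\end{proof}

\paragraph{Embeddedness.}
From now on $N\geq2$, and $a$ and $X=(u,z)$ are as in Proposition~\ref{pro:conformal}, with $u=x+iy$. We write $\varphi^*$ for a harmonic conjugate of $\varphi$; its counterclockwise derivative along the boundary is $\partial_\eta\varphi$. The conjugates of the components of $X$ are continuous on $\overline D$, because $X$ is smooth on $M$.

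\begin{lemma}[Monotonicity]\label{lem:monotone}
Let $e\in W$ be a unit vector and $\ell=\sk{u,e}$. Then:
\begin{enumerate}
\item $z$ descends to a harmonic function on $\disc$ without critical points, and $\partial_\xi z>0$ on $I$;
\item $z/\ell$ is strictly increasing along $\Gamma$;
\item $(\ell,z)$ is a local diffeomorphism on $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $z$ is $\pyr_m$-invariant and bounded, so it descends to a harmonic function on $\disc$ with $z(\bar\zeta)=z(\zeta)$. On $I_1$ the map $u$ takes values in a line and vanishes at both ends, so $\partial_\xi u=0$ at some point of $I_1$. There $\abs{\partial_\xi z}=\abs{\partial_\eta u}>0$ by conformality, and thus $z\not\equiv0$. On $\partial\disc$ we have $\xi\,\partial_\eta z=\lambda\xi z\geq0$. By Lemma~\ref{lem:rado}, $z$ has no critical points. So $\partial_\xi z\neq0$ on $I$, and it is positive because $\xi z\geq0$.

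(ii) By Lemma~\ref{lem:signs}, $\ell>0$ on $D\cup\Gamma$ and $\partial_\eta\ell\leq0$ on each $I_j$. The closed form $\ell\,dz^*-z\,d\ell^*$ has a primitive $\sigma$ which is continuous on $\overline D$. Its derivative along $\Gamma$ is zero, so we may take $\sigma=0$ on $\Gamma$. On each $I_j$ we have $\xi\,\partial_\xi\sigma=-\xi z\,\partial_\eta\ell\geq0$, so $\sigma\leq0$ on $I$. Now $\nabla\sigma$ is $\ell^2\nabla(z/\ell)$ rotated by a right angle. Hence $\sigma$ is not constant and $\operatorname{div}(\ell^{-2}\nabla\sigma)=0$. By the maximum principle and Hopf's lemma, $\partial_\eta\sigma>0$ on $\Gamma\setminus\{\pm1\}$. This normal derivative is $\ell^2$ times the derivative of $z/\ell$ along $\Gamma$.

(iii) Let $\varphi=\ell+tz$ with $t\in\R$. On each $I_j$ we have $\partial_\eta\varphi\leq0$. On $\Gamma$ we have $\partial_\eta\varphi=\lambda\ell(1+tz/\ell)$, which by (ii) is positive exactly on an arc containing $i$. By Lemma~\ref{lem:rado}, $\varphi$ has no critical points in $D$. Together with (i), this shows that $d\ell$ and $dz$ are everywhere independent.
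\end{proof}

\begin{proposition}[Embeddedness]\label{pro:embedded}
The map $X$ embeds $M$ as a $\G$-invariant free boundary minimal surface $\Sigma=\Sigma_{N,m}$ in $\B^3$. It meets the $z$-axis exactly at $X(a_1),\dots,X(a_N)$, where a continuous unit normal $\nu$ is vertical and points alternately up and down.
\end{proposition}

\begin{proof}
Away from the points $a_j$, the weakly conformal map $X$ is an immersion, by Lemma~\ref{lem:monotone}\,(i) and because $\lambda>0$. Expand $u$ in the chart $w$ at $a_j$. By equivariance, only the monomials $w^k$ with $k\equiv1$ and $\bar w^k$ with $k\equiv-1\bmod m$ occur. As $m\geq3$, the term of lowest order is a single monomial. It must map the sector $W$ into itself, which forces
\begin{equation}\label{eq:axis}
u=cw+O(\abs w^2),\qquad c>0 .
\end{equation}
So $X$ is an immersion at $a_j$, with horizontal tangent plane by symmetry. The normals alternate because the orientations of the charts $w$ do.

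We claim that $(x,z)$ is injective on $\partial D$. It is injective on $I$ and on $\Gamma$ by Lemma~\ref{lem:monotone}\,(i) and (ii), with $e=1$. The two images are disjoint, because $x^2/\cos^2\alpha+z^2$ equals $\abs X^2<1$ on $I$ and is at least $\abs X^2=1$ on $\Gamma$. By Lemma~\ref{lem:monotone}\,(iii) and Lemma~\ref{lem:degree}, $(x,z)$ is then injective on $\overline D$.

Thus $X$ maps $\overline D$ injectively into the fundamental domain $W\times\R$ of $\pyr_m$. By Lemma~\ref{lem:signs}\,(i), each point of $\overline D$ has the same stabilizer in $\pyr_m$ as its image. Hence $X$ is injective on $M$. It is conformal and harmonic, so $\Sigma$ is minimal. By Lemma~\ref{lem:signs}, $\Sigma$ meets the sphere only along $\partial\Sigma$, and does so orthogonally.
\end{proof}

In terms of the normal, Lemma~\ref{lem:monotone}\,(iii) says that
\begin{equation}\label{eq:normal}
\sk{\nu,ie}\neq0\ \text{ in $D$, for every unit vector $e\in W$.}
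\end{equation}

\paragraph{The limit of large $m$.}
We now fix $N$ and let $m\to\infty$; implicit constants depend only on $N$. We write $ds$ for the length element induced by $X$ and $\abs\Sigma$ for the area of $\Sigma$. Let $\Lambda$ be the length of $X(\Gamma)$, and set $r_j=\sup_{I_j}\abs u\leq1$ for $1\leq j\leq N-1$. One may think of $r_j$ as the distance from the axis to the necks joining layers $j$ and $j+1$.

\begin{lemma}[Height and area]\label{lem:area}
We have $\max\abs z\leq\Lambda=O(1/m)$ and $\abs\Sigma\leq\pi\bigl(1+\sum_{j=1}^{N-1}r_j\bigr)+O(1/m)$.
\end{lemma}

\begin{proof}
Let $A$ be the second fundamental form. The Jacobi field $\sk{\nu,b_j}$ vanishes on $I_j$ by Lemma~\ref{lem:signs}\,(ii), and has a sign in $D$ by \eqref{eq:normal}. Hopf's lemma gives $A(b_j,b_j)\neq0$ on $I_j$. Since $A$ is trace free, the planar curve $X(I_j)$ has nowhere vanishing curvature. By Lemma~\ref{lem:monotone}\,(i) this curve is a graph $\abs u=\rho(z)$, and so $\rho$ is convex or concave.

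For $1\leq j\leq N-1$, the positive function $\rho$ vanishes at both ends, so its total variation is $2r_j$. For $j=N$, it starts from zero and is increasing at the other end, where $\partial_\xi X=\lambda X$. It is therefore monotone, with total variation at most $1$. The case $j=0$ is symmetric. Hence $X(I)$ has length at most $2(1+\sum r_j+\max\abs z)$.

The harmonic function $x$ has zero flux through $\partial D$, and $\Re b_j=-\sin\alpha$. By Lemma~\ref{lem:signs} and conformality, this means that
\begin{equation}\label{eq:flux}
\int_\Gamma x\,ds=\sin\alpha\int_Ids\leq\frac\pi m\Bigl(1+\sum_{j=1}^{N-1}r_j+\max\abs z\Bigr)\leq\frac{\pi(N+1)}m .
\end{equation}
Along $\Gamma$, the function $x$ is positive and $1$-Lipschitz with respect to $s$. At the midpoint $i$ it is at least $\cos\alpha\geq\sqrt3/2$. So the left-hand side of \eqref{eq:flux} is at least $\frac13\min\{\Lambda,1\}$, and $\Lambda=O(1/m)$.

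By \eqref{eq:midpoint} and the maximum principle, $\abs z\leq\Lambda$ on $M$. Also $x=1+O(1/m)$ on $\Gamma$. Since $\abs\Sigma=\frac12\int_{\partial M}ds=m\Lambda$, the area bound follows from \eqref{eq:flux}.
\end{proof}

\begin{proposition}[Convergence]\label{pro:limit}
As $m\to\infty$, the surfaces $\Sigma_{N,m}$ converge to the equatorial disc with multiplicity $N$, as varifolds and smoothly away from the equator.
\end{proposition}

\begin{proof}
It suffices to find a subsequence with this property in any given sequence $m\to\infty$. We may assume that $r_j\to\bar r_j\in[0,1]$. Let $k$ be the number of positive $\bar r_j$, and let $r\in(0,1)$ be smaller than all of them. Let $B_r$ be the open ball of radius $r$ about the origin. Let $S_1,\dots,S_p$ be the components of $\Sigma\cap B_r$ that meet the axis; we may assume that $p$ does not depend on $m$. For large $m$ they contain all of $X(a_1),\dots,X(a_N)$.

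Suppose $\bar r_j>0$ and $m$ is large. Then $\abs X>r$ at some point of $I_j$. As $\abs X^2$ is subharmonic, this point is joined to $\partial M$ within $\{\abs X>r\}$. Projecting to $\overline D=M/\pyr_m$, we get a path from $I_j$ to $\Gamma$ on which $\abs X>r$. It separates $a_1,\dots,a_j$ from $a_{j+1},\dots,a_N$ in $\overline D$. Hence $p\geq k+1$.

On the other hand, $\abs{\Sigma\cap B_r}\leq r^2\abs\Sigma$ by the monotonicity formula. Lemmata~\ref{lem:allard} and~\ref{lem:area} thus give
\[
p\pi r^2\leq\sum_{l=1}^p\liminf\abs{S_l}\leq\limsup\abs{\Sigma\cap B_r}\leq\pi r^2\Bigl(1+\sum_{j=1}^{N-1}\bar r_j\Bigr)\leq(k+1)\pi r^2 .
\]
Equality must hold throughout. So every positive $\bar r_j$ equals $1$, each $\abs{S_l}$ tends to $\pi r^2$, and the total area of the other components of $\Sigma\cap B_r$ tends to zero. By the monotonicity formula, these other components eventually leave every compact subset of $B_r$. By Lemma~\ref{lem:allard}, each $S_l$ converges smoothly to the flat disc with multiplicity one. In particular it eventually meets the axis only once, so $p=N$.

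It follows that all $\bar r_j$ equal $1$, and the argument applies to every $r\in(0,1)$. Together with $\max\abs z\to0$, this is the asserted smooth convergence. Varifold convergence follows because $\limsup\abs{\Sigma\setminus B_r}\leq N\pi(1-r^2)$.
\end{proof}

\begin{corollary}[Maximal symmetry group]\label{cor:group}
For large $m$, every $\mathsf S\in\mathrm O(3)$ preserving $\Sigma$ belongs to $\G$.
\end{corollary}

\begin{proof}
The matrix $\int_\Sigma X\otimes X$ commutes with all symmetries of $\Sigma$. By $\pyr_m$-invariance it has the form $\operatorname{diag}(c_1,c_1,c_2)$, and Proposition~\ref{pro:limit} gives $c_1\to N\pi/4$ and $c_2\to0$. So $\mathsf S$ preserves the axis. After composing with $\flip$ if necessary, we may assume that it fixes the axis pointwise. Near $X(a_1)$ the surface is then the graph of an $\mathsf S$-invariant function of $u$. Since $\zeta-a_1=iw^m$ and $\partial_\xi z(a_1)\neq0$, we see from \eqref{eq:axis} that the first nonconstant Taylor term of this function is a nonzero multiple of $\Im u^m$. The stabilizer of this polynomial in $\mathrm O(2)$ is $\pyr_m$.
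\end{proof}

\section{Equivariant index and nullity}

\paragraph{The index form.}
The second variation of area in the direction $\phi\nu$ is
\[
Q(\phi)=\int_\Sigma\bigl(\abs{\nabla\phi}^2-\abs A^2\phi^2\bigr)-\int_{\partial\Sigma}\phi^2 .
\]
As in \cite{CSW}, a function $\phi$ is called equivariant if the vector field $\phi\nu$ is $\G$-equivariant. The numbers $\ind_\G(\Sigma)$ and $\nul_\G(\Sigma)$ count the negative and the zero eigenvalues of $Q$ on equivariant functions. We write $n=\floor{N/2}$, which is the number of positive points among $a_1,\dots,a_N$.

\paragraph{The upper bound.}
The energy can only decrease if the marked points move, and they have $n$ degrees of freedom.

\begin{proposition}[Upper bound]\label{pro:upper}
For all $N\geq2$ and $m\geq3$ we have $\ind_\G(\Sigma)+\nul_\G(\Sigma)\leq n$.
\end{proposition}

\begin{proof}
Eigenfunctions of $Q$ are smooth. So it suffices to show that $Q$ is positive definite on a subspace of codimension at most $n$ in the smooth equivariant functions. Given such a function $\phi$, we look for a complex function $Z$ such that
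\[
V=\phi\nu+ZX_\zeta+\bar ZX_{\bar\zeta}
\]
preserves conformality to first order, that is, $\sk{V_{\bar\zeta},X_{\bar\zeta}}=0$. Since $X$ is conformal and harmonic, this equation reads
\begin{equation}\label{eq:dbar}
Z_{\bar\zeta}=\mu,\qquad\text{where}\quad\mu=-\frac{\sk{(\phi\nu)_{\bar\zeta},X_{\bar\zeta}}}{\sk{X_\zeta,X_{\bar\zeta}}} .
\end{equation}
By equivariance, $\mu$ descends to a smooth function on $\overline\disc\setminus\{a_1,\dots,a_N\}$ with $\mu(\bar\zeta)=\overline{\mu(\zeta)}$ and $\mu(-\zeta)=\mu(\zeta)$. It is bounded, since $\abs\mu\leq\abs\phi\abs A$.

The Cauchy transform of $\mu$ on $\disc$ solves \eqref{eq:dbar}. It is smooth on $\overline\disc\setminus\{a_1,\dots,a_N\}$ and H\"older continuous with every exponent less than $1$. By adding $\zeta h(\zeta)$, with $h$ a holomorphic function given by the Schwarz integral formula, we arrange that $\Re(\bar\zeta Z)=0$ on $\partial\disc$. By averaging we also arrange that $Z(\bar\zeta)=\overline{Z(\zeta)}$ and $Z(-\zeta)=-Z(\zeta)$. All these steps are real linear in $\phi$. Since $Z$ is odd and real on $I$, the requirement
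\[
Z(a_1)=\dots=Z(a_N)=0
\]
amounts to $n$ real linear conditions on $\phi$. Assume that they hold.

Lift the vector field $Z\partial_\zeta$ to $M$. In a holomorphic chart with $\zeta-a_j=iw^m$, its coefficient is $Z/(imw^{m-1})$, which is bounded by the H\"older estimate. For $w\neq0$ this coefficient solves \eqref{eq:dbar} written in the chart $w$, where the right-hand side is smooth. So the singularity is removable. Thus $V$ is smooth and equivariant on $M$. It is also tangential, because $Z$ is tangent to $\partial\disc$.

For the variation \eqref{eq:variation} the Hopf differential is $O(t^2)$. The excess of energy over area is quadratic in the Hopf differential, so it is $O(t^4)$. Area and energy therefore have the same second derivative at $t=0$, and \eqref{eq:second} gives
\[
Q(\phi)=2m\,q(V)\geq0 .
\]
Suppose that equality holds, and write $V=(v,\varphi)$. By Lemma~\ref{lem:ground}, $v=cu$ and $q(\varphi)=0$. On $\Gamma$ we have $c\abs u^2+\varphi z=0$. Evaluating at $i$ gives $c=0$. By Lemma~\ref{lem:monotone}\,(ii), $z$ has no other zero on $\Gamma$, so $\varphi=0$ on $\Gamma$. Now $q(\varphi)=0$ forces $\varphi=0$. Hence $V=0$ and $\phi=0$.
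\end{proof}

\paragraph{The lower bound.}
Write $\nu=(\nu^h,\nu^z)\in\C\times\R$. The function $\nu^z$ is a $\pyr_m$-invariant Jacobi field. Let $\Omega_j$ be the component of $\{\nu^z\neq0\}\subset M$ containing $a_j$. It is $\pyr_m$-invariant, and $\flip\Omega_j=\Omega_{N+1-j}$.

\begin{lemma}[Nodal domains]\label{lem:nodal}
For large $m$, each $\Omega_j$ meets $\Gamma$, and $\Omega_1,\dots,\Omega_N$ are pairwise disjoint.
\end{lemma}

\begin{proof}
As $\partial_\eta z=0$ on $I$, we may normalize $z^*$ to vanish there. Along $\Gamma$ we have $\abs{dz^*}=\abs z\,ds$. By Lemma~\ref{lem:area} and the maximum principle, $\abs{z^*}\leq\Lambda^2$ on $\overline D$. We choose the sign of $\nu$ so that $dX^*=-\nu\times dX$. The vertical component of this identity, together with $\sk{\nu,dX}=0$, gives
\begin{equation}\label{eq:du}
\overline{\nu^h}\,du=-\nu^z\,dz-i\,dz^* .
\end{equation}

Suppose that $\Omega_j$ misses $\Gamma$, and hence $\partial M$. Let $\eps\in(0,\frac12)$ be a regular value of $\abs{\nu^z}$. Then $\Omega_j\cap\{\abs{\nu^z}=\eps\}$ is a union of smooth closed curves in the interior of $M$. It meets $I$ between $a_j$ and $1$, and by symmetry it crosses $I$ orthogonally. So it contains an arc $\tau$ with interior in $D$ and endpoints on $I$.

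Along $\tau$ the differential $d\nu$ is nonzero and conformal, hence injective. So $\nu^h$ moves strictly monotonically along the circle of radius $\sqrt{1-\eps^2}$. By \eqref{eq:normal} with $e=1$, it stays in the upper half or in the lower half of this circle. At an endpoint on $I_l$ we have $\nu^h\in L_l$, and each of the lines $L_0,L_1$ meets the closed half circle only once. Therefore $u$ maps the two endpoints of $\tau$ to different sides of $W$. For large $m$, Proposition~\ref{pro:limit} shows that $\abs{\nu^z}>\frac12$ wherever $\abs u\leq\frac12$. So $\abs u>\frac12$ at both endpoints, and their images are at distance at least $\sin\alpha$.

On $\tau$ the function $\nu^z$ is constant, while $1/\overline{\nu^h}$ has modulus $(1-\eps^2)^{-1/2}$ and total variation at most $\pi(1-\eps^2)^{-1/2}$. Integrating \eqref{eq:du} by parts, we obtain
\[
\sin\alpha\leq\abs[\Big]{\int_\tau du}=\abs[\bigg]{\int_\tau\frac{d(\nu^zz+iz^*)}{\overline{\nu^h}}}\leq\frac{(2+\pi)(\eps+\Lambda^2)}{\sqrt{1-\eps^2}} .
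\]
Letting $\eps\to0$ yields $\sin\frac\pi{2m}\leq(2+\pi)\Lambda^2=O(m^{-2})$, which is false for large $m$.

Finally, suppose that $\Omega_j=\Omega_l$ with $j<l$. By Proposition~\ref{pro:embedded}, $\nu^z$ has the opposite sign on $\Omega_{j+1}$, so $j+1<l$. A path from $a_j$ to $a_l$ in $\Omega_j\cap\overline D$ would then meet a path from $a_{j+1}$ to $\Gamma$ in $\Omega_{j+1}\cap\overline D$, which is impossible.
\end{proof}

\begin{proposition}[Lower bound]\label{pro:lower}
For large $m$ we have $\ind_\G(\Sigma)\geq n$.
\end{proposition}

\begin{proof}
Let $\phi_j$ be the Lipschitz function equal to $\nu^z$ on $\Omega_j$ and to zero elsewhere. The functions $\phi_j-\phi_{N+1-j}$, for $1\leq j\leq n$, are equivariant, because $\pyr_m$ fixes the vertical direction and $\flip$ reverses it. By Lemma~\ref{lem:nodal}, it suffices to show that $Q(\phi_j)<0$ for every $j$.

Let a prime denote $d/ds$ along $\Gamma$. The vectors $X,X',\nu$ are orthonormal, and $X''=-X+\kappa\nu$ with $\kappa=A(X',X')$. Differentiating $\sk{\nu,X}=0$ shows that $\Gamma$ is a line of curvature. By minimality, the derivative of $\nu$ along the outward unit conormal $X$ is then $\kappa X$. Since $\nu^z$ is a Jacobi field, integration by parts gives
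\[
Q(\phi_j)=2m\int_{\Gamma\cap\Omega_j}\bigl(\kappa z\nu^z-(\nu^z)^2\bigr)\,ds .
\]
We have $\kappa\nu^z=z''+z$ and $(\nu^z)^2=1-z^2-z'^2$. With $\Theta=z\bigl(z'-\sqrt{1-z^2}\bigr)$, the integrand is therefore
\[
(zz')'-(1-2z^2)=\Theta'-(1-2z^2)\Bigl(1-\frac{z'}{\sqrt{1-z^2}}\Bigr).
\]
For large $m$ we have $2z^2<1$, so the subtracted term is positive on the nonempty, relatively open set $\Gamma\cap\Omega_j$.

It remains to check that $\int\Theta'\,ds\leq0$ on each component of this set. At a zero of $\nu^z$ on $\Gamma$, the vertical unit vector equals $zX+z'X'$. Hence $z'^2=1-z^2$ and $zx+z'x'=0$, so $z'(xz'-zx')=x>0$. By Lemma~\ref{lem:monotone}\,(ii) this implies $z'>0$, and thus $\Theta=0$. At the ends of $\Gamma$ we have $z'=0$ by symmetry, so $\Theta(1)\leq0\leq\Theta(-1)$. Therefore $\Theta\geq0$ at the initial point and $\Theta\leq0$ at the final point of every component.
\end{proof}

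Together, Propositions~\ref{pro:upper} and~\ref{pro:lower} give $\ind_\G(\Sigma)=n$ and $\nul_\G(\Sigma)=0$ for large $m$. This completes the proof of Theorem~\ref{thm:main}.

\appendix

\section{Classical tools}\label{app:tools}

The following regularity theorem is due to Scheven \cite{Scheven}. We quote it in the form given by Laurain and Petrides \cite[Theorem~2 of the arXiv version]{LP}.

\begin{theorem}[Boundary regularity]\label{thm:regularity}
Let $M$ be a compact Riemannian surface with smooth boundary, and let $X\in H^1(M,\B^3)$ satisfy $\abs X=1$ a.e.\ on $\partial M$. Suppose that $\int_M\sk{\nabla X,\nabla V}=0$ for every $V\in H^1\cap L^\infty(M,\R^3)$ with $\sk{V,X}=0$ a.e.\ on $\partial M$. Then $X$ is harmonic and smooth up to the boundary, and its conormal derivative is parallel to $X$.
\end{theorem}

The next lemma is a form of an argument of Rad\'o \cite{Rado}.

\begin{lemma}[Absence of critical points]\label{lem:rado}
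Let $U$ be $D$ or $\disc$. Let $\varphi$ be a nonconstant harmonic function on $U$ which is smooth up to $\partial U$ except at finitely many points, and whose conjugate $\varphi^*$ is continuous on $\overline U$. Suppose that, away from finitely many points, $\partial_\eta\varphi\geq0$ on an arc of $\partial U$ and $\partial_\eta\varphi\leq0$ on the complementary arc. Then $\varphi$ has no critical points in $U$.
\end{lemma}

\begin{proof}
The function $\varphi^*$ is nondecreasing on the first arc and nonincreasing on the second. So for each $c$, the sets $\{\varphi^*>c\}$ and $\{\varphi^*<c\}$ meet $\partial U$ in connected sets. By the maximum principle, they are then connected in $\overline U$. Around a critical point with value $c$, there would be at least four sectors belonging alternately to these two sets. This contradicts the Jordan curve theorem.
\end{proof}

\begin{lemma}[Global injectivity]\label{lem:degree}
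If a continuous map $h\colon\overline D\to\R^2$ is injective on $\partial D$ and is a local diffeomorphism on $D$, then it is injective.
\end{lemma}

\begin{proof}
The Jacobian has constant sign. So the number of preimages of a point off the Jordan curve $h(\partial D)$ is the absolute value of the winding number: one inside the curve and zero outside. The open set $h(D)$ misses the exterior of the curve, and hence also the curve itself.
\end{proof}

\begin{lemma}[Sheets in a thin slab]\label{lem:allard}
Let $S_k$ be properly embedded minimal surfaces without boundary in the open ball $B_r$, each meeting the $z$-axis, with $\sup_{S_k}\abs z\to0$. Then $\liminf\abs{S_k}\geq\pi r^2$. If $\abs{S_k}\to\pi r^2$, then $S_k$ converges to $B_r\cap\{z=0\}$ smoothly, with multiplicity one, on compact subsets of $B_r$.
\end{lemma}

\begin{proof}
The first claim is the monotonicity formula at a point of $S_k$ on the axis. Suppose that $\abs{S_k}\to\pi r^2$. Any subsequential varifold limit is stationary, integral and supported in $\{z=0\}$, and it is nonzero by monotonicity. By the constancy theorem it is an integer multiple of the flat disc, and the area bound makes this integer $1$. Allard's regularity theorem \cite{Allard} then gives smooth convergence. See \cite{Simon} for all of these facts.
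\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Allard} W.\,K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. \textbf{95} (1972), 417--491.

\bibitem{CarFraSch} A. Carlotto, G. Franz and M.\,B. Schulz, \emph{Free boundary minimal surfaces with connected boundary and arbitrary genus}, Camb. J. Math. \textbf{10} (2022).

\bibitem{CSW} A. Carlotto, M.\,B. Schulz and D. Wiygul, \emph{Disc stackings and their Morse index}, arXiv:2308.07138.

\bibitem{Choe} J. Choe, \emph{Index, vision number and stability of complete minimal surfaces}, Arch. Rational Mech. Anal. \textbf{109} (1990), 195--212.

\bibitem{ChFS} J. Choe, A. Fraser and R. Schoen, \emph{Free boundary minimal surfaces in products of balls}, arXiv:2510.17729.

\bibitem{Danskin} J.\,M. Danskin, \emph{The theory of max-min, with applications}, SIAM J. Appl. Math. \textbf{14} (1966), 641--664.

\bibitem{EM} N. Ejiri and M. Micallef, \emph{Comparison between second variation of area and second variation of energy of a minimal surface}, Adv. Calc. Var. \textbf{1} (2008), 223--239.

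\bibitem{FPZ} A. Folha, F. Pacard and T. Zolotareva, \emph{Free boundary minimal surfaces in the unit 3-ball}, Manuscripta Math. \textbf{154} (2017), 359--409.

\bibitem{FranzSchulz} G. Franz and M.\,B. Schulz, \emph{Topological control for min-max free boundary minimal surfaces}, arXiv preprint (2023).

\bibitem{FS} A. Fraser and R. Schoen, \emph{Sharp eigenvalue bounds and minimal surfaces in the ball}, Invent. Math. \textbf{203} (2016), 823--890.

\bibitem{KW} N. Kapouleas and D. Wiygul, \emph{Free-boundary minimal surfaces with connected boundary in the 3-ball by tripling the equatorial disc}, arXiv:1711.00818.

\bibitem{KKMS} M. Karpukhin, R. Kusner, P. McGrath and D. Stern, \emph{Embedded minimal surfaces in $\mathbb S^3$ and $\mathbb B^3$ via equivariant eigenvalue optimization}, arXiv:2402.13121.

\bibitem{KS} M. Karpukhin and M.\,B. Schulz, \emph{Index and nullity of minimal surfaces via representation theory}, arXiv:2610.03023.

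\bibitem{LP} P. Laurain and R. Petrides, \emph{Regularity and quantification for harmonic maps with free boundary}, Adv. Calc. Var. \textbf{10} (2017), 69--82; arXiv:1506.00926.

\bibitem{Lima} V. Lima, \emph{Bounds for the Morse index of free boundary minimal surfaces}, Asian J. Math. \textbf{26} (2022).

\bibitem{MR} S. Montiel and A. Ros, \emph{Schr\"odinger operators associated to a holomorphic map}, Lecture Notes in Math. \textbf{1481}, Springer, 1991, 147--174.

\bibitem{Rado} T. Rad\'o, \emph{On the problem of Plateau}, Springer, 1933.

\bibitem{Scheven} C. Scheven, \emph{Partial regularity for stationary harmonic maps at a free boundary}, Math. Z. \textbf{253} (2006), 135--157.

\bibitem{Simon} L. Simon, \emph{Lectures on geometric measure theory}, Australian National University, 1983.

\bibitem{Tran} H. Tran, \emph{The Morse index of prismatic free boundary minimal surfaces in the unit ball}, arXiv:2610.02078.

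\bibitem{WW} M. Weber and M. Wolf, \emph{Minimal surfaces of least total curvature and moduli spaces of plane polygonal arcs}, Geom. Funct. Anal. \textbf{8} (1998), 1129--1170.

\end{thebibliography}

\end{document}
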